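\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\var}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Euler-Maxwell with localized friction]{A sharp stability criterion and the effective Ohm law for the compressible Euler-Maxwell system with localized friction}
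\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional compressible Euler-Maxwell system with a periodic friction coefficient that may vanish outside an arbitrarily small part of each cell. First, we prove that small smooth perturbations of a constant state, with no restriction on the vorticity, exist globally and dissipate as soon as every line of the background magnetic field meets the friction region. This holds in the whole space and on the torus. The condition is necessary for the dissipation estimate, and for almost every field it is satisfied by every nonempty open region. Then we derive an effective Ohm law, with a global-in-time error of order $\var$ in the diffusive scaling for ill-prepared data.

The proofs rest on a necessary and sufficient condition for symmetric hyperbolic systems with localized, possibly non-symmetric, relaxation to be dissipative with a finite loss of derivatives. It involves only the affine subspaces contained in the level sets of the dispersion relation.
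\end{abstract}

\maketitle

\section{Introduction}

The Euler-Maxwell system describes electrons that move through a fixed ion background and interact with their own electromagnetic field. Its only source of dissipation is the friction due to collisions. The global theory for flows with vorticity assumes that friction acts at every point, although scattering may be confined to small regions, with ballistic transport elsewhere. In this paper we determine where the friction has to act.

We consider
\begin{equation}\label{EM}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)=-\rho(E+u\times B)-\nu(x)\rho u,\\
&\partial_tE-\curl B=\rho u,\qquad \partial_tB+\curl E=0,
\end{aligned}\right.
\end{equation}
with the constraints
\begin{equation}\label{gauss}
\dv E=1-\rho,\qquad \dv B=0 .
\end{equation}
Here $\rho$, $u$, $E$, $B$ are the density, the velocity, and the electric and magnetic fields. The ion density has been scaled to $1$, and the pressure is smooth with $\kappa:=P'(1)>0$. We work near the equilibrium $(1,0,0,\bar B)$, where $\bar B\in\R^3$.

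Throughout the paper, $\nu\geq0$ is smooth, not identically zero, periodic with respect to a lattice $\Gamma$, and satisfies
\begin{equation}\label{flat}
|\partial^\alpha\nu|\leq C_{\alpha,\delta}\,\nu^{1-\delta}\qquad\text{for all }\alpha\text{ and all }0<\delta<1 .
\end{equation}
We call $\omega:=\{\nu>0\}$ the friction region. Assumption \eqref{flat} does not restrict $\omega$: every periodic open set is of the form $\{a>0\}$ with $a\geq 0$ smooth and periodic, and one may take $\nu=e^{-1/a}$. We will show that dissipation is governed by the \emph{field-line condition}
\begin{equation}\tag{FL}\label{FL}
(x+\R\bar B)\cap\omega\neq\emptyset\qquad\text{for every }x\in\R^3 .
\end{equation}
If $\bar B=0$, it requires $\nu>0$ everywhere. If $\bar B$ lies outside a countable union of planes, each field line is dense modulo $\Gamma$, and \eqref{FL} holds for \emph{every} nonempty $\omega$.

\subsection{Existing literature}
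For constant $\nu>0$, global small solutions of \eqref{EM} were constructed by Peng, Wang and Gu \cite{PWG}, Duan \cite{Duan} and Xu \cite{Xu}. Ueda, Wang and Kawashima \cite{UWK} analyzed the loss of regularity in the decay. Our starting point is the work of Crin-Barat, Peng, Shou and Xu \cite{CPSX}. They characterized the dissipation structure frequency by frequency, uniformly in the relaxation time, and proved global-in-time convergence to the drift-diffusion model. For strongly damped Euler-Poisson systems, large data have since been treated in \cite{PSX,CJ}. In all these works the friction is constant. Without friction and near $\bar B=0$, Germain and Masmoudi \cite{GM} obtained global solutions when the generalized vorticity vanishes. Otherwise the lifespan given by Ionescu and Lie \cite{IL} depends on its size.

The general theory of partially dissipative hyperbolic systems is built on the Shizuta-Kawashima, or Kalman, condition \cite{SK,HN,Yong,BZ}, and on its version for non-symmetric relaxation \cite{UDK}. Much less is known for localized damping. Crin-Barat, De Nitti and Zuazua \cite{CDZ} treated linear one-dimensional systems with nonzero speeds that are damped outside a bounded interval. Yang \cite{Yang} obtained multidimensional boundary stabilization for a quasilinear class that excludes the Euler equations. The obstacle for fluids is the vorticity, which has zero characteristic speed and need not reach the damping. Labrunie and Zaafrani \cite{LZ} studied the stability of a linearized cold magnetized plasma. Qiao, Wu, Xu and Zhai \cite{QWXZ} proved stability for ideal compressible MHD on the torus, with constant friction and a Diophantine field.

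For the scalar wave equation, exponential decay follows from the geometric control condition of Bardos, Lebeau and Rauch \cite{BLR}. On flat tori, any open set gives polynomial decay, as shown by Anantharaman and L\'eautaud \cite{AL}; see Wunsch \cite{Wunsch} for periodic damping in $\R^d$. These results rely on the observability of frequencies lying on spheres or paraboloids, which goes back to Connes \cite{Connes} and Jaffard \cite{Jaffard}. Conditions like \eqref{flat} appear in \cite{BH,AL}.

\subsection{A first look at our strategy}
We fix a time frequency $\lambda$ and look at the set $\Sigma_\lambda$ of wave vectors of the undamped linearized system. If $\Sigma_\lambda$ contains an affine subspace, the corresponding plane waves add up to a wave confined to a slab or a tube, and such a wave may avoid $\omega$ forever. We prove that this is the only obstruction to dissipation. For the Euler-Maxwell system there are two cases:
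\begin{itemize}
\item for $\lambda\neq0$, the set $\Sigma_\lambda$ lies in a surface of degree six and contains no line, whatever $\kappa$ and $\bar B$ are, so these waves are detected by any open set;
\item for $\lambda=0$, we have $\Sigma_0=\bar B^\perp$, so these waves are constant along the field and are detected exactly under \eqref{FL}.
\end{itemize}
Thus the magnetic field turns the vorticity into a slow dispersive wave that reaches the friction region. The price is a finite loss of derivatives in the dissipation. Thanks to \eqref{flat}, there is no loss in the energy, and the nonlinear estimates can be closed.

\section{Preliminaries and main results}

\subsection{Notations}
We write $D=-i\nabla$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Sobolev indices are nonnegative integers. In dimension $d$, let $\T=\R^d/\Gamma$ and $\Lambda=\{k:k\cdot\Gamma\subset2\pi\mathbb Z\}$. The domain $\Omega$ is $\R^d$ or $\T$.

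For $\theta\in\R^d$, the \emph{fiber} $H^\sigma_\theta$ is the space of series $\sum_{\xi\in\theta+\Lambda}U_\xi e^{i\xi\cdot x}$ with finite squared norm $\sum\langle\xi\rangle^{2\sigma}|U_\xi|^2$. The fiber $\theta=0$ is $H^\sigma(\T)$. A function $U$ on $\R^d$ has the fibers $U^\theta=\sum_{\xi\in\theta+\Lambda}\widehat U(\xi)e^{i\xi\cdot x}$, and
\[
\|U\|_{H^\sigma(\R^d)}^2=c\int_{\mathcal B}\|U^\theta\|_{H^\sigma_\theta}^2\,d\theta,\qquad \mathcal B:=\{\theta:|\theta|\leq|\theta+k|\ \text{for all }k\in\Lambda\}.
\]
Fourier multipliers and multiplication by $\nu$ act fiber by fiber. Hence $L^2$-based estimates that are uniform in $\theta$ also hold on $\R^d$.

For the Euler-Maxwell system we set $n=\rho-1$, $H=B-\bar B$ and $U=(\sqrt\kappa\,n,u,E,H)$. A datum is \emph{admissible} if it satisfies \eqref{gauss} and, when $\Omega=\T$, if $H_0$ has zero mean.

\subsection{Main results}
Our first result gives global existence and shows that \eqref{FL} is the exact condition for dissipation.

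\begin{theorem}\label{T1}
There is an absolute integer $M$ such that the following holds for $\Omega=\R^3$ and for $\Omega=\T$.

{\rm(i)} Assume \eqref{FL} and let $s\geq5M+5$. There exist $\alpha_0,C>0$ such that, for every admissible datum with $\|U_0\|_{H^s}\leq\alpha_0$, the system \eqref{EM}-\eqref{gauss} has a unique global classical solution $U\in\mathcal C(\R_+;H^s)$, and
\begin{equation}\label{main}
\sup_{t\geq0}\|U(t)\|_{H^s}^2+\int_0^\infty\big(\|(n,u,E)\|_{H^{s-M}}^2+\|\nabla H\|_{H^{s-M-1}}^2\big)\,dt\leq C\|U_0\|_{H^s}^2 .
\end{equation}
Moreover $\|U(t)\|_{W^{1,\infty}}\to0$ as $t\to\infty$, and on $\T$
\begin{equation}\label{decayT}
\|U(t)\|_{H^{s-jM}}\leq C(1+t)^{-j/2}\|U_0\|_{H^s}\qquad\text{for all integers }j\geq0\text{ with }s-jM>M .
\end{equation}

{\rm(ii)} If \eqref{FL} fails, there are no $s\geq3$ and $\alpha_0,C>0$ such that all admissible data with $\|U_0\|_{H^s}\leq\alpha_0$ give global solutions with $\int_0^\infty\|u\|_{L^2}^2\,dt\leq C\|U_0\|_{H^s}^2$.
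\end{theorem}

\begin{remark}
To our knowledge, this is the first global existence theorem for \eqref{EM} with vorticity in which the friction may vanish on an open set. For almost every $\bar B$, one arbitrarily small ball per cell suffices. We assume neither geometric control nor a Diophantine condition. On the other hand, the regularity is far above the critical one of \cite{CPSX}, we do not compute $M$, and $\alpha_0$ comes from a compactness argument. Part (ii) concerns the dissipation estimate and does not assert blow-up.
\end{remark}

Next, we identify the behaviour at large scales.

\begin{theorem}\label{T2}
Let $\Omega=\R^3$ and assume \eqref{FL}. There is a constant real matrix $\sR$, with $v\cdot\sR v>0$ for $v\neq0$, such that the following holds. Let $U$ be a solution given by Theorem \ref{T1}. For $0<\var\leq1$, set $U^\var(t,x)=\var^{-3/2}U(t/\var^2,x/\var)$, and let $H^*$ solve
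\begin{equation}\label{eddy}
\partial_tH^*+\curl(\sR\curl H^*)=0,\qquad H^*(0)=H^\var(0).
\end{equation}
Then, with $C$ independent of $\var$ and $U_0$,
\begin{equation}\label{rate}
\|(n^\var,u^\var,E^\var,H^\var-H^*)\|_{L^2(\R_+\times\R^3)}\leq C\var\|U_0\|_{H^s}.
\end{equation}
\end{theorem}

\begin{remark}
One may prescribe $(u^\var,E^\var,H^\var)(0)$ as small smooth profiles independent of $\var$, with $\dv H^\var(0)=0$ and $n_0=-\dv E_0$. The data are then ill-prepared, and $H^*$ does not depend on $\var$. Equation \eqref{eddy} is Faraday's law combined with the Ohm law $E=\sR\curl H$. For constant $\nu$ one finds $\sR v=\nu v+v\times\bar B$. This limit differs from the drift-diffusion limit of \cite{CPSX}, and it is linear because the amplitude of $U$ is $\var^{3/2}$.
\end{remark}

Theorem \ref{T1} comes from a general criterion. Consider, for $U\in\R^p$,
\begin{equation}\label{S}
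\partial_tU+\sum_{j=1}^dA^j(U)\partial_jU+\sJ U+\nu(x)\sL U=F(U),\qquad\sC(D)U=0 .
\end{equation}
Set $\sA(\xi)=\sum_j\xi_jA^j(0)-i\sJ$, and denote the linearized operator by $\cL=-i\sA(D)-\nu\sL$. We make three assumptions.
\begin{itemize}
\item[(A1)] $A^j$ and $F$ are smooth and $F(U)=O(|U|^2)$. There is a smooth symmetric matrix $A^0(U)$, with $A^0(0)=I$, such that all $A^0A^j$ are symmetric. The matrix $\sJ$ is skew-symmetric, and $\sL$ is symmetric and nonnegative.
\item[(A2)] $\sC(D)$ is a differential operator with real constant coefficients, possibly zero, whose symbol has constant rank for $\xi\neq0$. We have $\sC(\xi)\sL=0$, the space $\ker\sC(\xi)$ is invariant under $\sA(\xi)$, and smooth solutions propagate the constraint.
\item[(A3)] There are an integer $q\geq0$ and an orthogonal projector $\Pi$, with $\sL\Pi=0$ and $\int_\T\Pi U\,dx$ conserved, such that $\sZ(\xi):=I-\Pi+\min(1,|\xi|)\Pi$ satisfies
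\[
|\sZ(\xi)W|\leq C\langle\xi\rangle^q\big(|(\sA(\xi)-\lambda)W|+|\sL W|\big)\qquad\text{for }\lambda\in\R,\ \xi\in\R^d,\ W\in\ker\sC(\xi).
\]
\end{itemize}
The inequality in (A3) is a quantitative Kalman condition for the system with constant damping. When $\sJ=0$, it follows from the Shizuta-Kawashima condition with $\Pi$ the projector on $\ker\sL$. Admissible data are now those with $\sC(D)U_0=0$ and, on $\T$, $\int\Pi U_0\,dx=0$. Define
\[
\Sigma_\lambda:=\{\xi\in\R^d:\ \sA(\xi)W=\lambda W\text{ and }\sC(\xi)W=0\text{ for some }W\neq0\}.
\]
We call a subspace $V\subset\R^d$ \emph{hidden} if it is spanned by vectors of $\Lambda$ and some translate of $V^\perp$ misses $\omega$. Since $\omega\neq\emptyset$, a hidden subspace is not $\{0\}$. Our criterion is
\begin{equation}\tag{G}\label{G}
\text{no set }\Sigma_\lambda,\ \lambda\in\R,\text{ contains a translate of a hidden subspace.}
\end{equation}

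\begin{theorem}\label{T3}
Assume {\rm(A1)-(A3)}.

{\rm(i)} Condition \eqref{G} holds if and only if there are $s$ and $C$ such that $\int_0^\infty\|\sL e^{t\cL}U_0\|_{L^2}^2\,dt\leq C\|U_0\|_{H^s}^2$ for all admissible $U_0\in H^s(\R^d)$.

{\rm(ii)} Under \eqref{G}, there is an integer $M$ such that the following holds for $s$ large. On $\T$, admissible data that are small in $H^s$ give unique global solutions of \eqref{S}, which satisfy \eqref{decayT}. On $\R^d$ with $d\geq3$, admissible data that are small in $H^s\cap W^{s,1}$ give unique global solutions, with $\|U(t)\|_{L^2}\lesssim(1+t)^{-d/4}$.
\end{theorem}

\subsection{Outline of the paper}
Section \ref{secD} characterizes the dissipation structure of the linearized system. Section \ref{secG} contains the a priori estimates and the proofs of Theorems \ref{T1} and \ref{T3}. Theorem \ref{T2} is proved in Section \ref{secR}. Two technical lemmas are given in Appendix \ref{app}.

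\section{The dissipation structure with localized friction}\label{secD}

\subsection{An uncertainty principle near algebraic sets}
Let $\mathcal P_m$ be the space of real polynomials on $\R^d$ of degree at most $m$. For a subspace $V\neq\{0\}$, put
\[
Q_V(\xi):=\Big(\int_{v\in V,\ |v|\leq1}Q(\xi+v)^2\,dv\Big)^{1/2}.
\]
Then $Q_V^2$ is a polynomial, and it vanishes at $\xi$ if and only if $Q=0$ on $\xi+V$.

\begin{proposition}\label{UP}
For every $m$, there exist $R\geq1$ and a finite family $\mathcal V$ of hidden subspaces with the following property. Suppose that $Q\in\mathcal P_m$ and $S\subset\Lambda$ satisfy
\begin{equation}\label{star}
R|Q(k')|<Q_V(k)\qquad\text{for all }V\in\mathcal V\text{ and all }k,k'\in S\text{ with }|k-k'|\leq R .
\end{equation}
Then $\|f\|_{H^\sigma_\theta}\leq C_\sigma\|\nu f\|_{H^\sigma_\theta}$ for every $f\in H^\sigma_\theta$ with frequencies in $\theta+S$. The constant does not depend on $Q$, $S$ or $\theta$.
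\end{proposition}

The proof borrows three classical devices: localization at infinity \cite[Chapter 10]{Ho}, the differentiation of invisible solutions \cite{BLR}, and Sj\"ostrand's passage from $\ell^\infty$ to $\ell^2$ \cite{Sj}.

\begin{proof}
For a bounded sequence $g$ on $\Lambda$, let $Tg=\widehat\nu*g$. The operator $T$ commutes with translations and is continuous for bounded pointwise convergence. Let $w=(1+\eta\phi)^{\pm N}$, where $\phi\geq0$ is $1$-Lipschitz and $0<\eta\leq1$. Then $|w(k)-w(k')|\leq N\eta(1+|k-k'|)^Nw(k')$. Since $\widehat\nu$ decays rapidly,
\begin{equation}\label{weight}
\|T(wg)-wTg\|_{\ell^\infty}\leq C_N\eta\|wg\|_{\ell^\infty}.
\end{equation}

For $S\subset\Lambda$, let $I(S)=\{Q\in\mathcal P_m:Q|_S=0\}$. As $\mathcal P_m$ has finite dimension, $I(S)=I(S')$ for some finite $S'\subset S$. We call $S$ \emph{free} if there is no pair $(k,V)$, with $k\in S$ and $V$ hidden, such that all elements of $I(S)$ vanish on $k+V$. Subsets and translates of free sets are free, and a set is free as soon as its finite subsets are.

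\smallskip
\emph{Step 1: A bounded sequence $g$ with free support and $Tg=0$ is zero.}
Suppose not. Among the nonzero such sequences, choose $g$, with support $S$, so that $\dim I(S)$ is maximal. Let $G$ be the group of all $k\in\Lambda$ with $I(S-k)=I(S)$, and let $V$ be its span. If $k\in S$, every $Q\in I(S)$ vanishes on $k+G$, hence on $k+V$. Since $S$ is free, $V$ is not hidden.

We claim that there is $K\geq1$ such that every bounded $h$ supported in $S$ satisfies
\begin{equation}\label{claim}
\|h\|_{\ell^\infty}\leq K\|Th\|_{\ell^\infty}+K\sup_{\dist(k,V)\leq K}|h(k)| .
\end{equation}
Otherwise we find $h_l$ supported in $S$ and points $k_l$ with
\[
\|h_l\|_{\ell^\infty}=1,\qquad\|Th_l\|_{\ell^\infty}\to0,\qquad|h_l(k_l)|\geq\tfrac12,\qquad\dist(k_l,V)\to\infty .
\]
A subsequence of $h_l(k_l+\cdot)$ converges pointwise to some $g'\neq0$ with $Tg'=0$. Let $S_\infty$ be its support. Each finite subset of $S_\infty$ lies in $S-k_l$ for large $l$. Hence $S_\infty$ is free, and $I(S-k_l)\subset I(S_\infty)$ for large $l$. By maximality of the dimension, this inclusion is an equality. Thus $k_l-k_{l'}\in G$ for large $l,l'$, which contradicts $\dist(k_l,V)\to\infty$. This proves \eqref{claim}.

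We apply \eqref{claim} to $h=wg$ with $w=(1+\eta\min\{\dist(k,V),L\})^N$. By \eqref{weight}, for $\eta$ small depending on $N$ and $K$, we get a bound on $\|wg\|_{\ell^\infty}$ that does not depend on $L$. Letting $L\to\infty$, we see that $g_N:=\dist(k,V)^{2N}g$ is bounded for every $N$.

Let $f$ be the distribution $\sum g(k)e^{ik\cdot x}$. As $\nu f=0$, it vanishes in $\omega$. So does $(-\Delta_{V^\perp})^Nf$, whose coefficients are $g_N$. By \eqref{flat}, $\nu$ vanishes to infinite order outside $\omega$. Therefore $\nu(-\Delta_{V^\perp})^Nf=0$ by \cite[Theorem 2.3.3]{Ho}, that is, $Tg_N=0$. Now \eqref{claim} gives $\|g_N\|_{\ell^\infty}\leq K^{2N+1}\|g\|_{\ell^\infty}$. Letting $N\to\infty$, we conclude that $\dist(k,V)\leq K$ on $S$.

Fix $x_0\in\R^d$. Since $V$ is not hidden, there is $y_0\in V^\perp$ with $x_0+y_0\in\omega$. Let $\varphi$ be a test function supported close to $x_0$. The function $y\mapsto\langle f,\varphi(\cdot-y)\rangle$ on $V^\perp$ is an absolutely convergent sum of exponentials with frequencies bounded by $K$, so it is analytic. It vanishes near $y_0$, hence at $y=0$. Thus $f=0$, a contradiction.

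\smallskip
\emph{Step 2: The estimate in $\ell^\infty$.}
We show that $R$ and $\mathcal V$ can be chosen so that \eqref{star} implies
\begin{equation}\label{linf}
\|g\|_{\ell^\infty}\leq R\|Tg\|_{\ell^\infty}\qquad\text{for all bounded }g\text{ supported in }S .
\end{equation}
The hidden subspaces form a countable family $V_1,V_2,\dots$. Suppose that the choice $R=l$, $\mathcal V=\{V_1,\dots,V_l\}$ fails for every $l$. We get pairs $(Q_l,S_l)$ satisfying \eqref{star}, and sequences $g_l$ supported in $S_l$ with $\|g_l\|_{\ell^\infty}=1$ and $\|Tg_l\|_{\ell^\infty}<1/l$. After a translation and an extraction, $g_l$ converges pointwise to some $g\neq0$ with $Tg=0$.

By Step 1, the support of $g$ contains a finite set $S'$ that is not free. So there are $k\in S'$ and a hidden $V$ such that $Q|_{S'}=0$ implies $Q_V(k)=0$. Comparing two seminorms on $\mathcal P_m$, we obtain $Q_V(k)\leq C\max_{S'}|Q|$ for all $Q\in\mathcal P_m$. For large $l$ we have $S'\subset S_l$, and \eqref{star} gives $l\max_{S'}|Q_l|<(Q_l)_V(k)$. This is a contradiction.

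\smallskip
\emph{Step 3: The estimate in $H^\sigma_\theta$.}
Let $g(k)$ be the coefficient of $f$ at $\theta+k$. We apply \eqref{linf} to $wg$ with $w=(1+\eta|k-k_0|)^{-N}$, and use \eqref{weight} with $\eta$ small. This yields
\[
|g(k_0)|\leq C_N\sum_k\langle k-k_0\rangle^{-N}|Tg(k)|\qquad\text{for all }k_0\in\Lambda .
\]
We take $N>\sigma+d$ and conclude by Young's inequality.
\end{proof}

\subsection{Observability with a finite loss of derivatives}
The next estimate replaces the pointwise estimates in Fourier space that are available for constant friction.

\begin{proposition}\label{hautus}
Assume {\rm(A1)-(A3)} and \eqref{G}. There is an integer $M>d$, depending only on $d$, $p$, $q$ and the order of $\sC$, such that
\begin{equation}\label{H}
\|\sZ(D)U\|_{H^\sigma}\leq C_\sigma\big(\|(\sA(D)-\lambda)U\|_{H^{\sigma+M-1}}+\|\nu\sL U\|_{H^{\sigma+M-1}}\big)
\end{equation}
for all $\lambda\in\R$, $\theta\in\R^d$ and $U\in H_\theta^{\sigma+M}$ with $\sC(D)U=0$.
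\end{proposition}

\begin{proof}
Set $\mathsf Q=(\sA(\xi)-\lambda)^2+\sC(\xi)^*\sC(\xi)$ and $Q^\lambda(\xi)=\det\mathsf Q$. This is a nonnegative polynomial in $(\lambda,\xi)$, of degree $m$ say, which vanishes exactly when $\xi\in\Sigma_\lambda$. Let $R$ and $\mathcal V$ be given by Proposition \ref{UP}. By \eqref{G}, the polynomial $Q^\lambda_V(\xi)^2$ is positive on $\R^{1+d}$ for each $V\in\mathcal V$. Lemma \ref{pos} gives $Q_V^\lambda(\xi)\geq c\langle(\lambda,\xi)\rangle^{-N}$. Choose $\delta>0$ with $\delta R(1+R)^N<c$, and define the resonant set
\[
S:=\{k\in\Lambda:\ Q^\lambda(\theta+k)\leq\delta\langle(\lambda,\theta+k)\rangle^{-N}\}.
\]
Then $S$ and $Q^\lambda(\theta+\cdot)$ satisfy \eqref{star}. Write $U=U'+U''$, where $U'$ collects the frequencies in $\theta+S$, and put $f=(\sA(D)-\lambda)U$.

Let $\xi$ be a frequency of $U''$. If $|\lambda|\geq1+|\sA(\xi)|$, then $|U_\xi|\leq|f_\xi|$. Otherwise $|\lambda|\lesssim\langle\xi\rangle$. The lower bound on $\det\mathsf Q$ then shows that the least eigenvalue of $\mathsf Q$ is at least $c\langle\xi\rangle^{-2N'}$ for some integer $N'$. Since $\mathsf QU_\xi\cdot\overline{U_\xi}=|f_\xi|^2$, we obtain $\|U''\|_{H^\sigma}\lesssim\|f\|_{H^{\sigma+N'}}$. Applying Proposition \ref{UP} to the components of $\sL U'$, we get
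\[
\|\sL U\|_{H^\sigma}\lesssim\|\nu\sL U'\|_{H^\sigma}+\|U''\|_{H^\sigma}\lesssim\|\nu\sL U\|_{H^\sigma}+\|f\|_{H^{\sigma+N'}} .
\]
Together with (A3), this gives \eqref{H} with $M=\max\{q+N',d\}+1$.
\end{proof}

As in \cite{BuZw}, the stationary estimate yields one in time. Let $U\in\mathcal C([t_1,t_2];H^{\sigma+M})$ satisfy $\sC(D)U=0$ and $\partial_tU=\cL U+\cN$, on a fiber or on $\R^d$. Extend it by $e^{t-t_1}U(t_1)$ for $t<t_1$ and by $e^{t_2-t}U(t_2)$ for $t>t_2$. Taking the Fourier transform in time and using \eqref{H}, we find
\begin{equation}\label{O}
\int_{t_1}^{t_2}\|\sZ(D)U\|_{H^\sigma}^2\,dt\lesssim\sup_{[t_1,t_2]}\|U\|_{H^{\sigma+M}}^2+\int_{t_1}^{t_2}\big(\|\nu\sL U\|_{H^{\sigma+M}}^2+\|\cN\|_{H^{\sigma+M-1}}^2\big)\,dt .
\end{equation}

\subsection{The dispersion relation of the Euler-Maxwell system}
The system \eqref{EM}-\eqref{gauss} has the form \eqref{S}, with
\begin{gather*}
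A^0=\operatorname{diag}\big(P'(\rho)/(\kappa\rho),\,\rho I,\,I,\,I\big),\qquad\sJ U=(0,E+u\times\bar B,-u,0),\qquad\sL U=(0,u,0,0),\\
F(U)=(0,-u\times H,nu,0),\qquad\sC(D)U=(\dv E+n,\dv H).
\end{gather*}
Assumptions (A1) and (A2) are immediate. We take $\Pi U=(0,0,0,H)$.

\begin{lemma}\label{disp}
The Euler-Maxwell system satisfies {\rm(A3)} with $q=2$. We have $\Sigma_0=\bar B^\perp$, and $\Sigma_\lambda$ contains no line if $\lambda\neq0$. Consequently, \eqref{G} is equivalent to \eqref{FL}.
\end{lemma}

\begin{proof}
For $W=(\sqrt\kappa\,n,u,E,H)\in\ker\sC(\xi)$, we have $i\xi\cdot E=-n$ and $\xi\cdot H=0$. The components of $f=(\sA(\xi)-\lambda)W$ are
\begin{equation}\label{comp}
\sqrt\kappa(\xi\cdot u-\lambda n),\quad\kappa n\xi-iE-iu\times\bar B-\lambda u,\quad-\xi\times H+iu-\lambda E,\quad\xi\times E-\lambda H .
\end{equation}
Since $|\kappa n\xi-iE|^2=(\kappa^2|\xi|^2+2\kappa)|n|^2+|E|^2$, the second one gives $|n|+|E|\lesssim\langle\lambda\rangle|u|+|f|$. The third one then gives $|\xi||H|\lesssim\langle\lambda\rangle^2(|u|+|f|)$. As $|W|\leq|f|$ when $|\lambda|\geq1+|\sA(\xi)|$, (A3) follows. In particular, $u\neq0$ whenever $f=0$, $W\neq0$ and $\xi\neq0$.

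\emph{The case $\lambda=0$.} If $f=0$, then $\xi\cdot u=0$ and $\xi\times E=0$. The cross product of $\xi$ with the second component gives $(\xi\cdot\bar B)u=0$. Hence $\Sigma_0\subset\bar B^\perp$. Conversely, let $\xi\cdot\bar B=0$. If $\bar B\neq0$, a solution is
\[
H=\bar B,\qquad u=-i\xi\times\bar B,\qquad E=i\phi\xi,\qquad n=|\xi|^2\phi,\qquad\phi=-|\bar B|^2/(1+\kappa|\xi|^2).
\]
If $\bar B=0$, take any nonzero $H\perp\xi$, with $u=-i\xi\times H$, $n=0$ and $E=0$.

\emph{The case $\lambda\neq0$.} Put $\mu=\lambda^2$, $y=\mu-|\xi|^2$ and $z=\xi\cdot\bar B$. Let $\xi\in\Sigma_\lambda$ with $\xi\neq0$ and $y\neq0$. Denote by $u_\parallel$ and $u_\perp$ the parts of $u$ parallel and orthogonal to $\xi$. From \eqref{comp} we get $n=\xi\cdot u/\lambda$ and $E=iu_\parallel/\lambda+i\lambda u_\perp/y$, and therefore
\[
a\,u_\parallel+b\,u_\perp+iu\times\bar B=0,\qquad a=\lambda-\frac{1+\kappa|\xi|^2}{\lambda},\qquad b=\lambda-\frac\lambda y .
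\]
The determinant of this system is $ab^2-b|\bar B|^2-(a-b)z^2/|\xi|^2$, and it must vanish. Since $a-b=|\xi|^2(1-\kappa y)/(\lambda y)$, multiplication by $\lambda y^2$ gives
\begin{equation}\label{sextic}
\mu(y-1)\big[(\gamma+\kappa y)(y-1)-|\bar B|^2y\big]=z^2y(1-\kappa y),\qquad\gamma:=(1-\kappa)\mu-1 .
\end{equation}
Suppose that $\Sigma_\lambda$ contains the line $\xi_0+\tau e$, with $|e|=1$ and $\xi_0\perp e$. On this line $y=\mu-|\xi_0|^2-\tau^2$, and \eqref{sextic} holds for all but finitely many real $\tau$. It therefore holds for all $\tau\in\mathbb C$. We use it three times.
\begin{itemize}
\item The coefficient of $\tau^6$ gives $\mu=(e\cdot\bar B)^2\leq|\bar B|^2$.
\item A value of $\tau$ with $y=0$ gives $\gamma=0$. Hence $\kappa<1$ and $\mu=1/(1-\kappa)>1$.
\item A value of $\tau$ with $y=1/\kappa$ then gives $|\bar B|^2=1-\kappa<1$.
\end{itemize}
These three relations are incompatible, so there is no such line.

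It follows that \eqref{G} holds if and only if no hidden subspace lies in $\bar B^\perp$. If $V\subset\bar B^\perp$, every translate of $V^\perp$ contains a field line, so \eqref{FL} implies \eqref{G}. Conversely, suppose that $x_0+\R\bar B$ misses $\omega$. Then so does the closure of $x_0+\R\bar B+\Gamma$. By Kronecker's theorem, this closure contains $x_0+V^\perp$, where $V=\operatorname{span}(\Lambda\cap\bar B^\perp)$. Thus $V$ is hidden and contained in $\Sigma_0$.
\end{proof}

\subsection{Necessity of the criterion}

\begin{proposition}\label{nec}
Assume {\rm(A1)-(A3)}, and let $\xi_0+V\subset\Sigma_\lambda$ with $V$ hidden. Then, for every $s$, the ratio
\begin{equation}\label{ratio}
\|U_0\|_{H^s}^{-2}\int_0^T\|\sL e^{t\cL}U_0\|_{L^2}^2\,dt
\end{equation}
is unbounded as $T$ ranges over $(0,\infty)$ and $U_0$ over the admissible data in $H^\infty(\R^d)$. If $\xi_0=0$, the same is true on $\T$.
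\end{proposition}

\begin{proof}
The matrix with blocks $\sA(\xi)-\lambda$ and $\sC(\xi)$ has a nontrivial kernel at every point of $\xi_0+V$. Hence it has a polynomial null vector $\mathsf W(\xi)$ there, not identically zero. After multiplying by $|\xi|^2$, we may assume that $\mathsf W(0)=0$. Choose $k_0\in V\cap\Lambda$ with $\mathsf W(\xi_0+k_0)\neq0$. By (A3), $\sL\mathsf W(\xi_0+k_0)\neq0$.

Let $x_0+V^\perp$ miss $\omega$. The set $\mathcal K=x_0+V^\perp+\Gamma$ also misses $\omega$, and it is a discrete union of parallel affine subspaces. Take $\varphi\in\mathcal C_c^\infty(-1,1)$ with $\varphi\geq0$ and $\varphi(0)=1$. For small $r>0$, set
\[
\varphi_r(x)=\varphi\big(r^{-2}\dist(x,\mathcal K)^2\big),\qquad W_r=\mathsf W(D)\big(e^{i\xi_0\cdot x}\varphi_r\big).
\]
The frequencies of $\varphi_r$ lie in $V\cap\Lambda$. Therefore $\sA(D)W_r=\lambda W_r$ and $\sC(D)W_r=0$. Since $e^{ik_0\cdot x}$ is constant on $\mathcal K$, we have $|\widehat{\varphi_r}(k_0)|\gtrsim r^d$. By \eqref{flat}, $\nu$ vanishes to infinite order on $\mathcal K$. Thus, on the fiber $\xi_0$ and for some $b>0$,
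\[
\|\sL W_r\|_{L^2}\gtrsim r^d,\qquad\|W_r\|_{H^s}\lesssim r^{-b},\qquad\|\nu W_r\|_{L^2}=O(r^N)\ \text{ for all }N .
\]
As $e^{t\cL}$ is a contraction in $L^2$, we have $\|e^{t\cL}W_r-e^{-i\lambda t}W_r\|_{L^2}\leq t\|\nu\sL W_r\|_{L^2}$. With $T=r^{-2b-2d-1}$, the ratio \eqref{ratio} on this fiber is at least $c/r$. If $\xi_0=0$, then $W_r$ is periodic with zero mean, which settles the case of $\T$.

To pass to $\R^d$, fix $r$ and $T$. For $\theta$ near $\xi_0$, define $W^\theta$ by taking as its coefficient at $\theta+k$ the orthogonal projection on $\ker\sC(\theta+k)$ of the coefficient of $W_r$ at $\xi_0+k$. These projectors are continuous away from the origin, and $\mathsf W(0)=0$. Hence $e^{-i\theta\cdot x}W^\theta\to e^{-i\xi_0\cdot x}W_r$ in $H^s(\T)$ as $\theta\to\xi_0$. Moreover, $e^{-i\theta\cdot x}e^{t\cL}e^{i\theta\cdot x}$ depends continuously on $\theta$ in the operator norm of $L^2(\T)$, uniformly for $t\leq T$. Consider the datum whose fibers are $W^\theta$ for $\theta$ in a small ball around $\xi_0$, and zero elsewhere. Its ratio is at least $c/(2r)$. Taking its real or imaginary part gives a real datum.
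\end{proof}

\section{Global well-posedness}\label{secG}

Throughout this section we assume (A1)-(A3) and \eqref{G}, unless the contrary is stated. By the classical theory \cite{Kato,Majda}, small data in $H^s$ with $s>d/2+1$ give a unique local solution in $\mathcal C([0,T];H^s)$, which can be continued as long as its $H^s$ norm remains small. We write \eqref{S} as
\[
\partial_tU=\cL U+\cN,\qquad\cN:=F(U)-\sum_j\big(A^j(U)-A^j(0)\big)\partial_jU .
\]
By (A2), $e^{t\cL}$ preserves the constraint, and $\sC(D)\cN=0$ along solutions.

\subsection{A priori estimates}

\begin{proposition}\label{apriori}
Let $s>M$. Let $U\in\mathcal C([t_1,t_2];H^s(\Omega))$ solve \eqref{S}, with $\|U\|_{W^{1,\infty}}$ small enough. Then
\begin{equation}\label{AP}
\sup_{[t_1,t_2]}\|U\|_{H^s}^2+\int_{t_1}^{t_2}\|\sZ(D)U\|_{H^{s-M}}^2\,dt\leq C\|U(t_1)\|_{H^s}^2+C\int_{t_1}^{t_2}\beta\,\|U\|_{H^s}^2\,dt,
\end{equation}
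where $\beta=\|U\|_{W^{1,\infty}}$. For the Euler-Maxwell system one may take instead
\begin{equation}\label{beta}
\beta=\|(n,u,\nabla H)\|_{W^{1,\infty}}+\|H\|_{L^\infty}^2 .
\end{equation}
For the linearized system with the constraint, \eqref{AP} holds with $\beta=0$ on every fiber, uniformly in $\theta$.
\end{proposition}

\begin{proof}
Let $\mathcal E_\alpha=\int A^0(U)\partial^\alpha U\cdot\partial^\alpha U\,dx$. The matrices $A^0A^j$ are symmetric, $\sJ$ is skew-symmetric, and $A^0(U)-I=O(|U|)$. The Moser product and commutator inequalities therefore give, for $|\alpha|\leq s$,
\begin{equation}\label{energy}
\frac{d}{dt}\mathcal E_\alpha+2\int\partial^\alpha(\nu\sL U)\cdot\partial^\alpha U\,dx\lesssim\beta\|U\|_{H^s}^2,\qquad\|\cN\|_{H^{s-1}}^2\lesssim\beta\|U\|_{H^s}^2 .
\end{equation}
As usual, the computation is justified by mollification.

Let us check \eqref{energy} with the choice \eqref{beta}. The matrices $A^j$ depend only on $(n,u)$, the matrix $A^0$ depends only on $n$, and $|\partial_tn|\lesssim\|(n,u)\|_{W^{1,\infty}}$. So all the terms are controlled by $\|(n,u)\|_{W^{1,\infty}}\|U\|_{H^s}^2$, except those that come from $u\times H$. In the energy we use $\partial^\alpha u\cdot(\partial^\alpha u\times H)=0$ and
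\[
\|\partial^\alpha(u\times H)-\partial^\alpha u\times H\|_{L^2}\lesssim\big(\|u\|_{L^\infty}+\|\nabla H\|_{L^\infty}\big)\|U\|_{H^s}.
\]
In $\cN$ we use $\|u\times H\|_{H^{s-1}}^2\lesssim\|(u,H)\|_{L^\infty}^2\|U\|_{H^s}^2$.

Denote by $\mathcal R$ the right-hand side of \eqref{AP}, and set
\[
X_r:=\sup_{[t_1,t_2]}\|U\|_{H^r}^2+\int_{t_1}^{t_2}\|\nu\sL U\|_{H^r}^2\,dt .
\]
The case $\alpha=0$ of \eqref{energy} gives $X_0\lesssim\mathcal R$. Summing over $|\alpha|\leq s$ and applying Lemma \ref{comm} to $\sL^{1/2}U$, we obtain
\[
X_s\lesssim\mathcal R+\int_{t_1}^{t_2}\|\sL U\|_{L^2}^2\,dt .
\]
Since $|\sL W|\lesssim|\sZ(\xi)W|$, the estimate \eqref{O} with $\sigma=0$ bounds the last integral by $C(X_M+\mathcal R)$. As $M<s$, interpolation gives $X_M\leq\eta X_s+C_\eta X_0$ for every $\eta>0$. Hence $X_s\lesssim\mathcal R$. Finally, \eqref{O} with $\sigma=s-M$ gives \eqref{AP}. The proof on a fiber is the same.
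\end{proof}

Dissipation with loss is converted into decay as follows.

\begin{lemma}\label{iter}
Let $\vartheta>0$. Suppose that, for all $0\leq t_1\leq t_2\leq T$ and all $M<r\leq s$,
\[
\|U(t_2)\|_{H^r}^2+\vartheta\int_{t_1}^{t_2}\|U\|_{H^{r-M}}^2\,dt\lesssim\|U(t_1)\|_{H^r}^2 .
\]
Then $\|U(t)\|_{H^{s-jM}}\lesssim(1+\vartheta t)^{-j/2}\|U(0)\|_{H^s}$ on $[0,T]$ whenever $s-jM>M$.
\end{lemma}

\begin{proof}
If $r-M>M$, we have $\|U(t)\|_{H^{r-M}}\lesssim\|U(\tau)\|_{H^{r-M}}$ for $\tau\leq t$. Integrating over $\tau\in[t/2,t]$ gives $(1+\vartheta t)\|U(t)\|_{H^{r-M}}^2\lesssim\|U(t/2)\|_{H^r}^2$. It remains to iterate $j$ times.
\end{proof}

On the fiber $\theta\in\mathcal B$ we have $\|\sZ(D)U\|_{H^\sigma}\gtrsim|\theta|\,\|U\|_{H^\sigma}$. Hence, for data satisfying the constraint and $\sigma>M$,
\begin{equation}\label{fiber}
\|e^{t\cL}U_0\|_{H^\sigma_\theta}\leq C_{\sigma,j}(1+|\theta|^2t)^{-j/2}\|U_0\|_{H_\theta^{\sigma+jM}} .
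\end{equation}

\subsection{Proof of Theorem \ref{T3}}
Part (i) follows from Proposition \ref{apriori} in one direction and from Proposition \ref{nec} in the other. We turn to (ii).

\smallskip
\emph{Step 1: The torus.}
Let $s>4M$. Since $\Pi U$ has zero mean, $\|\sZ(D)U\|_{H^r}\sim\|U\|_{H^r}$. Suppose that, on $[0,T]$,
\begin{equation}\label{boot}
\sup_{[0,T]}\|U\|_{H^s}\leq\delta,\qquad\int_0^T\beta\,dt\leq\delta,
\end{equation}
with $\beta=\|U\|_{W^{1,\infty}}$. For $\delta$ small, the last term of \eqref{AP} is absorbed, at every level $M<r\leq s$ and on every subinterval. Lemma \ref{iter} then gives \eqref{decayT} on $[0,T]$. The cases $j=0$ and $j=3$ bound both quantities in \eqref{boot} by $C\|U_0\|_{H^s}$, which is at most $\delta/2$ for small data. By continuity, the solution is global, and \eqref{decayT} and \eqref{AP} hold for all times.

\smallskip
\emph{Step 2: The whole space.}
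We have
\[
\sup_\theta\|U^\theta\|_{H^\sigma_\theta}\lesssim\|U\|_{W^{\sigma+d,1}},\qquad\|U\|_{W^{1,\infty}}\lesssim\int_{\mathcal B}\|U^\theta\|_{H^{M+1}_\theta}\,d\theta .
\]
We integrate \eqref{fiber} in $\theta$, with $\sigma=M+1$ and $j=d+1$. For $r=(d+2)M+d+1$, this gives
\[
\langle t\rangle^{d/4}\|e^{t\cL}U_0\|_{L^2}+\langle t\rangle^{d/2}\|e^{t\cL}U_0\|_{W^{1,\infty}}\lesssim\|U_0\|_{W^{r,1}} .
\]
Let $s\geq6(r+1)$ and
\[
\mathcal X(T)=\sup_{t\leq T}\big(\|U\|_{H^s}+\langle t\rangle^{d/4}\|U\|_{L^2}+\langle t\rangle^{5d/12}\|U\|_{W^{1,\infty}}\big).
\]
While $\mathcal X$ is small, the fact that $\cN$ is at least quadratic and interpolation give
\[
\|\cN\|_{W^{r,1}}\lesssim\|U\|_{H^{r+1}}^2\lesssim\|U\|_{L^2}^{5/3}\|U\|_{H^s}^{1/3}\lesssim\mathcal X^2\langle t\rangle^{-5d/12}.
\]
Since $5d/12>1$, Duhamel's formula and \eqref{AP} yield $\mathcal X\lesssim\|U_0\|_{H^s\cap W^{s,1}}+\mathcal X^{3/2}$. We conclude by continuity. \qed

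\subsection{Proof of Theorem \ref{T1}}
Assume \eqref{FL}. By Lemma \ref{disp}, the previous results apply, and $M$ is an absolute constant. Step 1 above proves (i) on $\T$. In $\R^3$, we have to remove the integrability assumption on the data.

\smallskip
\emph{Step 1: A linear estimate in $L^1_t(L^\infty)$.}
On the fiber $\theta\in\mathcal B\setminus\{0\}$, let $U=e^{t\cL}U_0$ and $t_l=l|\theta|^{-2}$. We use the Cauchy-Schwarz inequality on $[t_l,t_{l+1}]$, then \eqref{AP}, and then \eqref{fiber} with $j=3$:
\[
\int_0^\infty\|\sZ(D)U\|_{H^4_\theta}\,dt\lesssim\frac1{|\theta|}\sum_{l\geq0}\|U(t_l)\|_{H^{4+M}_\theta}\lesssim\frac1{|\theta|}\|U_0\|_{H^r_\theta},\qquad r:=4M+4 .
\]
For a function on $\R^3$, we have $\|(n,u,\nabla H)\|_{W^{1,\infty}}\lesssim\int_{\mathcal B}\|\sZ(D)U^\theta\|_{H^4_\theta}\,d\theta$. Moreover, $|\theta|^{-1}$ belongs to $L^2(\mathcal B)$. Hence linear solutions in $\R^3$ satisfy
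\begin{equation}\label{L1}
\int_0^\infty\|(n,u,\nabla H)\|_{W^{1,\infty}}\,dt\lesssim\|U_0\|_{H^r}.
\end{equation}

\emph{Step 2: The continuation argument.}
Assume \eqref{boot} with $\beta$ given by \eqref{beta}. Then \eqref{AP} yields \eqref{main} on $[0,T]$. The nonlinear term is
\[
\cN=\Big(-\sqrt\kappa\dv(nu),\ -u\cdot\nabla u-\Big(\frac{P'(\rho)}{\rho}-\kappa\Big)\nabla n-u\times H,\ nu,\ 0\Big).
\]
Since $\|H\|_{L^\infty}\lesssim\|\nabla H\|_{H^1}$, we have $\|\cN\|_{H^r}+\|H\|_{L^\infty}^2\lesssim\|\sZ(D)U\|_{H^{r+1}}^2$. As $r+1\leq s-M$, it follows that
\begin{equation}\label{NL1}
\int_0^T\big(\|\cN\|_{H^r}+\|H\|_{L^\infty}^2\big)\,dt\lesssim\|U_0\|_{H^s}^2 .
\end{equation}
Duhamel's formula and \eqref{L1} now give $\int_0^T\beta\,dt\lesssim\|U_0\|_{H^s}+\|U_0\|_{H^s}^2$. For small data this improves \eqref{boot}, so the solution is global and satisfies \eqref{main}. The function $\|\nabla U(t)\|_{H^2}^2$ is integrable and has a bounded derivative, so it tends to zero. It controls $\|U(t)\|_{W^{1,\infty}}^2$, and (i) is proved.

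\smallskip
\emph{Step 3: Necessity.}
If \eqref{FL} fails, then $\Sigma_0$ contains a hidden subspace by Lemma \ref{disp}. Suppose that the estimate in (ii) holds. Fix $T$ and a smooth admissible $U_0$, and let $U^\eta$ be the solution with datum $\eta U_0$. By the local theory, $\eta^{-1}U^\eta\to e^{t\cL}U_0$ in $\mathcal C([0,T];L^2)$ as $\eta\to0$. The ratio \eqref{ratio} is then bounded by $C$. This contradicts Proposition \ref{nec} with $\xi_0=0$. \qed

\section{Strong diffusive limit and the effective Ohm law}\label{secR}

In this section we prove Theorem \ref{T2}. Equation \eqref{eddy} is invariant under the rescaling, so it suffices to prove \eqref{rate} for $\var=1$. The terms $n$, $u$, $E$ are controlled by \eqref{main}. To estimate $H-H^*$, we use oscillating test functions \cite{Tartar}, a modified error as in \cite{CPSX}, and an estimate in $\dot H^{-1}$ in the spirit of \cite{JR}. We denote by $\langle f\rangle_\T$ the mean of a periodic function.

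\subsection{The cell problem}
The adjoint $\cL^*=i\sA(D)-\nu\sL$ is obtained by changing $\sA$ into $-\sA$, which preserves all the linear assumptions. By Proposition \ref{apriori} and Lemma \ref{iter}, $e^{t\cL^*}$ applied to a smooth admissible datum on $\T$ decays faster than any power of $t$, in every Sobolev space. For $e\in\R^3$, the constant vector $(0,0,e,0)$ is admissible, and we may define
\[
W^e=(\sqrt\kappa\,n^e,u^e,E^e,H^e):=\int_0^\infty e^{t\cL^*}(0,0,e,0)\,dt .
\]
This function is smooth, real, periodic and linear in $e$, and $\langle H^e\rangle_\T=0$. It solves $-\cL^*W^e=(0,0,e,0)$, that is,
\begin{equation}\label{cell}
\dv u^e=0,\qquad\nu u^e=\kappa\nabla n^e+E^e+u^e\times\bar B,\qquad\curl H^e+u^e=e,\qquad\curl E^e=0 .
\end{equation}
We define $\sR$ by $e\cdot\sR v=\langle E^e\rangle_\T\cdot v$. Testing the equation with $W^e$ gives
\[
e\cdot\sR e=\langle\nu|u^e|^2\rangle_\T\geq0 .
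\]
Suppose that this vanishes. Then $\nu u^e=0$, and the curl of the second equation in \eqref{cell} gives $\bar B\cdot\nabla u^e=0$. By \eqref{FL}, $u^e=0$ everywhere, so $e=\langle u^e\rangle_\T=0$. Hence $v\cdot\sR v\geq c|v|^2$.

\subsection{Proof of Theorem \ref{T2}}
\emph{Step 1: Ohm's law with a remainder.}
The scalar product of $\partial_tU=\cL U+\cN$ with $W^e$ gives the pointwise identity
\[
e\cdot E=-\partial_t(W^e\cdot U)-\dv\big(\kappa n^eu+\kappa nu^e+E^e\times H+E\times H^e\big)+W^e\cdot\cN .
\]
Since $-\dv(\langle E^e\rangle_\T\times H)=e\cdot\sR\curl H$, we obtain
\begin{equation}\label{ohm}
E=\sR\curl H+\partial_t\Phi+\dv\Psi+\Xi,\qquad|\Xi|\lesssim|\cN| .
\end{equation}
Here $\Phi$ and $\Psi$ are linear in $U$ with smooth periodic coefficients, and the coefficients of $H$ have zero mean.

Let $\chi=\mathbf 1_{\{|D|\leq r_0\}}$, where $2r_0=\min\{|k|:k\in\Lambda\setminus\{0\}\}$. If $a$ is smooth and periodic with zero mean, then $\chi(aH)$ involves only the frequencies $|\xi|\geq r_0$ of $H$. Hence $\|\chi(aH)\|_{L^2}\lesssim\|\nabla H\|_{L^2}$. By \eqref{main} and \eqref{NL1},
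\begin{equation}\label{rem}
\|\chi(\Phi,\Psi)\|_{L^2(\R_+;L^2)}+\|\Phi(0)\|_{L^2}+\|\Xi\|_{L^1(\R_+;L^2)}\lesssim\|U_0\|_{H^s}.
\end{equation}

\emph{Step 2: The error estimate.}
We introduce the modified error $\mathcal H:=\chi(H-H^*+\curl\Phi)$, which is the curl of an $L^2$ field at each time. From $\partial_tH+\curl E=0$, \eqref{eddy} and \eqref{ohm}, we get
\[
\partial_t\mathcal H+\curl(\sR\curl\mathcal H)=\chi\curl\big(\sR\curl\curl\Phi-\dv\Psi-\Xi\big),\qquad\mathcal H(0)=\chi\curl\Phi(0).
\]
Since $\dv\mathcal H=0$ and $\sR$ is coercive, the energy estimate in $\dot H^{-1}$ reads
\[
\frac12\frac{d}{dt}\|\mathcal H\|_{\dot H^{-1}}^2+c\|\mathcal H\|_{L^2}^2\lesssim\|\chi(\Phi,\Psi)\|_{L^2}\|\mathcal H\|_{L^2}+\|\Xi\|_{L^2}\|\mathcal H\|_{\dot H^{-1}} .
\]
By \eqref{rem}, the norm of $\mathcal H$ in $L^2(\R_+;L^2)$ is at most $C\|U_0\|_{H^s}$, and the same holds for $\chi(H-H^*)$. Finally,
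\[
\|(1-\chi)(H-H^*)\|_{L^2}\lesssim\|\nabla H\|_{L^2}+\|\nabla H^*\|_{L^2}.
\]
The right-hand side is bounded in $L^2(\R_+)$ by $C\|U_0\|_{H^s}$, thanks to \eqref{main} and the energy identity for \eqref{eddy}. This completes the proof. \qed

\appendix
\section{Technical lemmas}\label{app}

The first lemma is classical, see \cite[Appendix A]{Ho}. We recall the proof in order to display the uniformity of the exponent.

\begin{lemma}\label{pos}
For all $d$ and $m$ there is $N$ such that every $Q\in\mathcal P_m$ that is positive on $\R^d$ satisfies $Q(x)\geq c_Q\langle x\rangle^{-N}$ for some $c_Q>0$.
\end{lemma}

\begin{proof}
By the Tarski-Seidenberg theorem, the set of triples $(Q,r,y)$ with $y=\min_{|x|\leq r}Q(x)$ is semialgebraic. Let $N$ bound the degrees of the polynomials that define it, and fix $Q$. The section in the $(r,y)$ plane is a graph, so it has empty interior. Hence each of its points is a zero of one of finitely many nonzero polynomials in $(r,y)$ of degree at most $N$. After division by a power of $y>0$, such a polynomial is $a_0(r)+a_1(r)y+\cdots$ with $a_0\not\equiv0$. For large $r$ we have $|a_0(r)|\geq c$ and $|a_j(r)|\leq Cr^N$. Therefore $y\gtrsim r^{-N}$.
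\end{proof}

The second lemma shows that differentiating the friction term costs only an $L^2$ norm.

\begin{lemma}\label{comm}
Assume \eqref{flat} and let $s\geq1$. On $\R^d$, and on every fiber uniformly in $\theta$,
\[
\sum_{|\alpha|\leq s}\operatorname{Re}\int\partial^\alpha(\nu v)\cdot\overline{\partial^\alpha v}\,dx\geq c\|\nu v\|_{H^s}^2-C\|v\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
Let $a=\nu^{1/(2s)}$. By \eqref{flat}, $a$ is Lipschitz and $|\partial^\gamma\nu|\lesssim a^{2s-|\gamma|}$ for $|\gamma|\leq s$. Set $Y_j=\|a^j\nabla^jv\|_{L^2}$. For $1\leq j<s$, an integration by parts gives $Y_j^2\lesssim Y_{j-1}(Y_j+Y_{j+1})$. By induction on $j$, we deduce that
\[
Y_j\leq\eta Y_s+C_\eta Y_0\qquad\text{for all }j<s\text{ and }\eta>0 .
\]
We now expand the sum by the Leibniz rule. The terms in which no derivative falls on $\nu$ add up to at least $cY_s^2$. A term with $|\alpha|=r$ and $l\geq1$ derivatives on $\nu$ is bounded by $CY_{r-l}Y_r$, because $2s-l\geq(r-l)+r$. The sum is therefore at least $cY_s^2-CY_0^2$. In the same way, $\|\nu v\|_{H^s}\lesssim\sum_{j\leq s}Y_j\lesssim Y_s+Y_0$.
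\end{proof}

\end{document}
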